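# Sharp constants in eigenvalue bounds for embedded metric and combinatorial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best constant, and all extremal graphs, in Plümer's bound for the spectral gap of a planar metric graph. We show that the asymptotically best constant in the Spielman–Teng bound $\lambda_2\le 8\Delta/n$, and in its weighted and metric versions, is $4\pi/\sqrt3$. For every genus and every eigenvalue we prove a comparison with surfaces that is asymptotically exact for maximum degree 3, 4 and 6.

## 1. Introduction

All graphs are finite and connected, genus is orientable genus, and eigenvalues are numbered $0=\lambda_1<\lambda_2\le\cdots$.

For a metric graph $\mathcal G$ with edge lengths $\ell_e$, let $\lambda_k(\mathcal G)$ be the eigenvalues of the Kirchhoff Laplacian. Put
$$L=\sum_e\ell_e,\qquad d=\max_v\sum_{e\ni v}\frac1{\ell_e},\qquad b=\max_v\sum_{e\ni v}\ell_e,$$
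where loops count twice in $d$ and $b$.

For a simple graph with vertex masses $m_v$ and edge weights $\mu_e$, let $\lambda_k(m,\mu)$ be the eigenvalues of $q(f)=\sum_{uv\in E}\mu_{uv}|f_u-f_v|^2$ relative to $\|f\|_m^2=\sum m_v|f_v|^2$. Put
$$M=\sum_v m_v,\qquad m_*=\max_v m_v,\qquad d_\mu=\max_v\sum_{e\ni v}\mu_e .$$
If $m\equiv\mu\equiv1$ we write $\lambda_k(G)$, with $n=|V|$ and maximum degree $\Delta(G)$.

### Previous results

Plümer [P] proved that planar metric graphs satisfy $\lambda_2(\mathcal G)\le16\pi^2d/L$. He obtained the constant $2\pi^2$ for simple graphs under a non-concentration condition on the lengths. In genus $g$ he proved
$$\lambda_k(\mathcal G)\le C\frac{b\,(g+k)}{\ell_{\min}^2L},\qquad \lambda_k(\mathcal G)\le C\frac{\deg_{\max}(\beta+k-1)(g+k)}{L^2},\tag{1}$$
for $k\le|V|$ and for $k\ge L/\ell_{\min}-\beta+1$ respectively. Here $\beta$ is the first Betti number and $C$ is unspecified.

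For planar combinatorial graphs, Spielman and Teng [ST] proved $\lambda_2(G)\le8\Delta(G)/n$. The weighted, Steklov and reweighted versions [P, LZ, SJ] have the same constant 8. In genus $g$, following Amini and Cohen-Steiner [AC], the optimal order $\lambda_k(G)\le C\Delta(G)(g+k)/n$ was obtained in 2026 by Zhan and Zhou [ZZ], and by Kolbe and Spalding-Jamieson [KS], who also treat weights. These are the best bounds I know of, and none identifies an optimal constant.

### New results

A *pumpkin* consists of two vertices joined by one or more parallel edges.

**Theorem A.** Every planar metric graph without loops satisfies
$$\lambda_2(\mathcal G)\le\pi^2\,\frac dL,$$
with equality exactly for equilateral pumpkins. If loops are allowed, the best constant is $2\pi^2$.

**Theorem B.** Let $\gamma=4\pi/\sqrt3=7.255\ldots$ For planar graphs,
$$\lambda_2(m,\mu)\le\frac{\gamma\,d_\mu}{M-\gamma m_*},\qquad \lambda_2(\mathcal G)\le\frac{\gamma\,d}{L-\frac23\gamma b},$$
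whenever the denominator is positive.

For $k\ge2$, let $\Lambda=\Lambda_k(g)$ be the supremum of $\lambda_k(\Sigma)\operatorname{Area}(\Sigma)$ over smooth closed connected orientable Riemannian surfaces of genus at most $g$. It is known that $\Lambda_k(0)=8\pi(k-1)$ [He, KNPP], that $\Lambda_2(1)=8\pi^2/\sqrt3$ [N], and that $\Lambda_k(g)\le C(g+k)$ [Ha]. For $\Delta\ge3$ put
$$\sigma_\Delta=\frac{\cot(\pi/\Delta)}{\Delta}\in\Big[\frac1{3\sqrt3},\frac1\pi\Big).$$

**Theorem C.** For graphs of genus at most $g$ in which each vertex has at most $\Delta$ neighbours,
$$\lambda_k(m,\mu)\le\frac{\sigma_\Delta\Lambda\,d_\mu}{M-3\sqrt3\,\Lambda m_*},\qquad \lambda_k(\mathcal G)\le\frac{\sigma_\Delta\Lambda\,d}{L-3\Lambda b},\tag{2}$$
whenever the denominator is positive. For all $k\ge2$ and all edge lengths,
$$\sqrt{\lambda_k(\mathcal G)}\le\sqrt{8\Lambda d/L}+2\pi(k-1)/L.\tag{3}$$

Inequality (3) implies both bounds in (1). For the first, use $d\le b/\ell_{\min}^2$ and $k-1\le|E|\le dL$. For the second, use $d\le\deg_{\max}/\ell_{\min}$.

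**Theorem D.** Let $\Delta\in\{3,4,6\}$, $g\ge0$ and $k\ge2$. Taking maxima over $n$-vertex graphs,
$$\lim_{n\to\infty}\ \max_{\operatorname{genus}(G)\le g,\ \Delta(G)\le\Delta}n\lambda_k(G)=\cot\frac\pi\Delta\;\Lambda_k(g),\qquad 
\lim_{n\to\infty}\ \max_{G\text{ planar}}\frac{n\lambda_2(G)}{\Delta(G)}=\frac{4\pi}{\sqrt3}.$$
For metric graphs with $b/L\to0$, the leading constants $\gamma$ in Theorem B and $\sigma_\Delta\Lambda$ in (2) are likewise optimal.

For example, the largest $\lambda_k$ of an $n$-vertex planar graph of maximum degree 3 is asymptotic to $8\pi(k-1)/(\sqrt3\,n)$.

I do not determine the optimal constant for other fixed $\Delta$, and the constants in (3) are not claimed to be sharp. For $\Delta\ge 6$, the leading constant in (2) is within a factor $2\sqrt3/\pi<1.11$ of optimal.

**Sources of the methods.** Theorem A uses Koebe's circle packings and Hersch's balancing argument, as in [ST, P]. Theorem B replaces tangent circles by almost orthogonal ones. It combines a triangle-by-triangle density estimate in the style of L. Fejes Tóth with a barycentre argument in the style of Douady and Earle. Building a surface from a graph, as in Theorem C, follows [AC, P, ZZ]. The sharp constant there comes from using inscribed polygons, with the tangent weights familiar from isoradial graphs (Duffin, Kenyon).

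On a metric graph we write $\lambda=\omega^2$ for the eigenvalue under study, and
$$Q(\varphi)=\int_{\mathcal G}\big(|\varphi'|^2-\lambda|\varphi|^2\big).$$

## 2. Proof of Theorem A

Let $\mathcal G$ be loopless and $\lambda=\lambda_2(\mathcal G)$. Then $Q(\varphi)\ge0$ for every scalar or vector function $\varphi\in H^1(\mathcal G)$ of mean zero. A nonzero scalar $\varphi$ giving equality is an eigenfunction. An equilateral pumpkin with edge length $\ell$ has $\lambda=\pi^2/\ell^2=\pi^2d/L$. We distinguish three cases.

### Case 1: some edge $e_0$ has length $aL$ with $a\ge1/2$

Suppose no two of the other edges share a vertex. Then $\mathcal G$ is a path or a cycle with two edges. For a path, $\lambda=\pi^2/L^2$ and $dL\ge1$. For the cycle, $\lambda=4\pi^2/L^2$ and $dL\ge4$. Equality occurs only for equilateral pumpkins.

Otherwise $d\ge4/((1-a)L)$. Take $\sin(\pi t/(aL))$ on $e_0$, extend it by zero, and subtract its mean. This gives
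$$\lambda\le\frac{\pi^2}{a^2L^2(1-8a/\pi^2)}<\frac{4\pi^2}{(1-a)L^2}\le\frac{\pi^2d}L.$$

### Case 2: some edge $e_0=uv$ has length $\ell_0$ with $\pi/\omega\le\ell_0<L/2$

Let $\phi$ be linear on each edge, with $\phi(u)=0$, $\phi(v)=\pi$, and $\phi=\theta$ at all other vertices. The integral $\int\cos\phi$ is nonnegative for $\theta=0$ and nonpositive for $\theta=\pi$. Choose $\theta\in[0,\pi]$ so that it vanishes.

The squared increment of $\phi$ on an edge $e$ is at most $\pi\theta\,1_{u\in e}+\pi(\pi-\theta)1_{v\in e}$. Hence
$$\int\phi'^2\le\pi^2d.\tag{4}$$

We claim that $\int\sin\phi\ge2L/\pi$. If $\theta\in\{0,\pi\}$, then $\int\cos\phi=0$ forces $\phi$ to traverse $[0,\pi]$ on every edge, and the claim follows.

If $0<\theta<\pi$, choose $\eta$ so that $h(t)=\sin t+\eta\cos t$ has mean $2/\pi$ on $[0,\theta]$. It has that mean on $[0,\pi]$, and hence on $[\theta,\pi]$. So $h=2/\pi$ at two points $0<t_1<\theta<t_2<\pi$. Since $h''=-h$ and $t_2-t_1<\pi$, we get $h(\theta)\ge2/\pi$. Thus $h\circ\phi$ has mean at least $2/\pi$ on every edge, which proves the claim.

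Write $\sin\phi=\psi_0+\psi_1$, where $\psi_0$ is the part on $e_0$. Then $Q(\psi_0)\le0$, and the claim gives
$$r:=\frac{\int\psi_1}{\int\psi_0}\ge\frac{L-\ell_0}{\ell_0}>1.$$
Therefore
$$0\le Q(\cos\phi)+Q(\psi_1-r\psi_0)\le Q(\cos\phi)+Q(\sin\phi)\le\pi^2d-\lambda L.$$

Suppose $\lambda L=\pi^2d$. Then $\cos\phi$ and $\psi_1-r\psi_0$ are eigenfunctions. A third vertex would make (4) strict if $0<\theta<\pi$. If $\theta\in\{0,\pi\}$, all outgoing derivatives of $\psi_1-r\psi_0$ at a third vertex would be positive, violating the Kirchhoff condition. So $\mathcal G$ is a pumpkin, and it is equilateral because $\cos\phi$ is an eigenfunction.

### Case 3: $\omega\ell_e<\pi$ for every edge

By Koebe's theorem there are caps $C_v\subset S^2$ with disjoint interiors that are tangent for adjacent vertices. For $|a|<1$ apply the Möbius map
$$g_a(x)=a+\frac{(1-|a|^2)(x+a)}{|x+a|^2}.$$
Let $p_v\in S^2$ and $\theta_v$ be the centre and angular radius of $g_a(C_v)$. For each edge $e=uv$,
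$$\theta_e:=\operatorname{dist}(p_u,p_v)=\theta_u+\theta_v\le\pi,\qquad\text{and}\qquad\sum_v(1-\cos\theta_v)\le2.\tag{5}$$

Put $\Phi(a)=\sum_{e=uv}\tan(\omega\ell_e/2)(p_u+p_v)$. If $a\to\xi\in S^2$, then $g_a(x)\to\xi$ for every $x\ne-\xi$. Taking $x\in\partial C_v$ shows that $p_v\cdot\xi-\cos\theta_v\to0$. By (5), $\cos\theta_u+\cos\theta_v\ge0$ on edges. Hence $\liminf_{|a|\to1}\Phi(a)\cdot a\ge0$.

It follows that $\inf|\Phi|=0$. Indeed, suppose $|\Phi|\ge\varepsilon>0$. For each $r<1$, Brouwer's theorem gives a fixed point of $-r\Phi/|\Phi|$. At that point $|a|=r$ and $\Phi(a)\cdot a\le-r\varepsilon$, which is impossible for $r$ near 1.

Passing to a limit, we obtain $p_v\in S^2$ and $\theta_v\in[0,\pi]$ satisfying (5) and $\sum_{e=uv}\tan(\omega\ell_e/2)(p_u+p_v)=0$. On $e=uv$ define
$$\varphi(t)=\frac{p_u\sin\omega(\ell_e-t)+p_v\sin\omega t}{\sin\omega\ell_e}.$$
Then $\int\varphi=0$. Since $\omega\ell_e<\pi$, this function is the unique minimiser of $Q$ on $e$ with these end values. Comparison with a constant-speed shortest arc on $S^2$ gives
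$$0\le Q(\varphi)\le\sum_e\theta_e^2/\ell_e-\lambda L.\tag{6}$$
The second inequality is strict if some $\theta_e=\pi$, because that arc does not solve $\varphi''=-\lambda\varphi$.

We now find $z_v\ge0$ with $\sum z_v\le\pi^2$ and $\theta_e^2\le z_u+z_v$ on edges. We use (5) and the fact that $t^2/(1-\cos t)$ increases on $(0,\pi]$.

- If all $\theta_v\le\pi/2$, take $z_v=2\theta_v^2\le\frac{\pi^2}2(1-\cos\theta_v)$.
- If $\theta_w=\pi-\delta$ with $\delta<\pi/2$, then $\sum_{v\ne w}(1-\cos\theta_v)\le1-\cos\delta$, so $\sum_{v\ne w}\theta_v^2\le\delta^2$. Take $z_w=\pi\theta_w$, and $z_v=\pi\theta_v^2/\delta$ for $v\ne w$ (zero if $\delta=0$). At $w$, the edge inequality is Cauchy–Schwarz: $(\theta_w+\theta_v)^2\le(\theta_w+\delta)(\theta_w+\theta_v^2/\delta)$. On other edges it follows from $z_v\ge2\theta_v^2$.

Thus $\sum\theta_e^2/\ell_e\le\pi^2d$. In both alternatives, equality forces $\theta_e=\pi$ for some edge. With (6), this gives $\lambda L<\pi^2d$.

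Finally, subdividing every loop at its midpoint preserves the spectrum and at most doubles $d$. This gives the constant $2\pi^2$ for general planar graphs, and a single loop attains it. ∎

## 3. The discrete part of Theorem B

**Proposition 1.** For a simple planar graph with positive masses, there are vectors $x_v$ in the closed unit ball of $\mathbb R^3$ such that, with $y_v=1-|x_v|^2$,
$$\sum_vm_vx_v=0,\qquad |x_u-x_v|^2\le y_u+y_v\quad(uv\in E),\qquad\sum_vy_v\le\gamma.\tag{7}$$

This gives $q(x)\le\gamma d_\mu$ and $\|x\|_m^2\ge M-\gamma m_*$, and hence the first bound of Theorem B. The constant comes from the following lemma.

**Lemma 2.** Let $c_1,c_2,c_3\in[0,1]$, with at least two of the numbers $y_i=1-c_i^2$ positive. Consider a spherical triangle whose vertices satisfy $p_i\cdot p_j=c_ic_j$ for $i\ne j$. Its angles $\alpha_i$ and area $A$ satisfy
$$\sum_iy_i\alpha_i\le KA,\qquad K=2\pi/\sqrt3.$$

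*Proof.* By symmetry and continuity, assume $y_1\ge y_2\ge y_3>0$. Put
$$t=\tfrac12(y_1+y_2),\qquad w=y_3,\qquad D_0=\sqrt{y_1y_2+y_2y_3+y_3y_1},\qquad D=|\det(p_1,p_2,p_3)|.$$
The Gram determinant is $D^2=D_0^2-2y_1y_2y_3$, so
$$D^2/D_0^2=1-\frac2{\sum 1/y_i}.\tag{8}$$
Let $g_1=c_2c_3$, $g_2=c_3c_1$ and $g_3=c_1c_2$. The cosine rule and the standard area formulas give
$$\cot\alpha_i=\frac{g_iy_i}D,\qquad\cot\frac A2=\frac{1+g_1+g_2+g_3}D,\qquad\sin\frac A2=\frac D{\sqrt{2\prod(1+g_i)}}.$$

Define $\beta_i\in(0,\pi/2)$ by $\cot\beta_i=y_i/D_0$. Since $\sum_{i<j}\cot\beta_i\cot\beta_j=1$, we have $\sum\beta_i=\pi$. Concavity of $\beta\cot\beta$ gives
$$\sum y_i\beta_i\le\pi D_0/\sqrt3=KD_0/2.$$

The differences $\delta_i=\alpha_i-\beta_i$ sum to $A$. By (8), $D^2/D_0^2\ge1-y_1\ge g_3^2$, so $\delta_3\ge0$. The triangle $(-p_1,p_2,p_3)$ has area $2\alpha_1-A$, so
$$\cot\Big(\alpha_1-\frac A2\Big)=\frac{1+g_1-g_2-g_3}D=\frac{y_1+(c_2-c_1)(c_3-c_1)}D\ge\frac{y_1}{D_0}.$$
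Thus $\delta_1\le A/2$, and
$$\sum y_i\delta_i=y_2A+(y_1-y_2)\delta_1-(y_2-y_3)\delta_3\le tA.$$
It remains to prove $(1-t/K)A\ge D_0/2$.

We have $\sum g_i\le\sum c_i^2=3-2t-w$. By the AM–GM inequality,
$$A\ge2\sin\frac A2\ge\frac D2\Big(1-\frac t3-\frac w6\Big)^{-3/2}.$$
By (8), $D^2/D_0^2\ge1-\frac{2tw}{t+2w}\ge1-\frac t4-\frac w2$. As $1/K<2/7$, it suffices to show
$$\Big(1-\frac{2t}7\Big)^2\Big(1-\frac t4-\frac w2\Big)-\Big(1-\frac t3-\frac w6\Big)^3\ge0\qquad(0\le w\le t\le1).$$
The left side is concave in $w$. At $w=0$ it is nonnegative by comparison of factors. At $w=t$ it equals $t(70-94t+25t^2)/392\ge0$. ∎

**A perturbed form.** Suppose instead that $p_i\cdot p_j=c_ic_j-\varepsilon\sqrt{y_iy_j}$, with $c_i\in(0,1)$. Then, uniformly over such triangles,
$$\sum y_i\alpha_i\le KA+o(1)\qquad(\varepsilon\to0).\tag{9}$$
To see this, take any sequence with $\varepsilon\to0$ along which the $y_i$ converge. If at least two limits are positive, the limiting triangle is nondegenerate and Lemma 2 applies. If only $y_1$ has a positive limit, the cosine rule gives $\alpha_1\to0$, so the left side tends to zero. The left side also tends to zero if all three limits vanish.

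### Proof of Proposition 1

**Step 1: separating triangles.** For $|V|\le7$ take $x=0$. Otherwise add edges so that the graph $G$ triangulates the sphere. The conditions (7) are closed, so we may assume that distinct vertex sets have distinct masses.

Each 3-cycle bounds two open discs. Call the one containing less mass of $G$ *light*. Start with $H=G$. While $H$ has a separating 3-cycle, delete the vertices in its light disc. We end with a triangulation $H$ with at least four vertices and no separating 3-cycle, all of whose faces are light.

For a face $T$ of $H$, identified with its three vertices, let $U_T$ be the set of vertices of $G$ inside it. Then
$$M_T:=m(U_T)<m\big(V\setminus(T\cup U_T)\big).\tag{10}$$
Every edge of $G$ lies in $H$, lies within some $U_T$, or joins $U_T$ to $T$. We shall take $x$ to be a constant unit vector $\xi_T$ on each $U_T$.

Suppose $H=K_4$, with face masses $M_1\ge\dots\ge M_4$. If $M_1\le M_2+M_3+M_4$, choose unit vectors with $\sum M_i\xi_i=0$ and put $x=0$ on $H$. Otherwise take $\xi_2=\xi_3=\xi_4=-\xi_1$. At the vertex $w$ opposite face 1 put $x_w=-t\xi_1$, where $t=(M_1-M_2-M_3-M_4)/m_w$ lies in $(0,1)$ by (10). Put $x=0$ at the other three vertices. In both cases (7) holds; in the second we use $(1-t)^2\le1-t^2$.

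**Step 2: a hyperbolic polyhedron.** Now let $H$ have more than four vertices, and fix $0<\varepsilon<1/2$. We use two results of Andreev.

- A simple triangulation of the sphere with more than four vertices and no separating 3-cycle is dual to a compact convex polyhedron in $\mathbb H^3$ whose dihedral angles all equal any prescribed $\Theta\in(\pi/3,\pi/2)$. This is a special case of Andreev's theorem [RHD].
- In a convex hyperbolic polyhedron with non-obtuse dihedral angles, the planes of non-adjacent faces do not meet. Consequently, the outward normals of any two distinct faces have nonpositive inner product [A].

Use the hyperboloid model with the form $\langle\cdot,\cdot\rangle$ of signature $(+,+,+,-)$, and take $\cos\Theta=\varepsilon$. We obtain a compact polyhedron
$$P=\{z:\langle z,n_v\rangle\le0\text{ for all }v\in H\}$$
with unit normals $n_v$. Here $\langle n_u,n_v\rangle\le0$ for all $u\ne v$, and $\langle n_u,n_v\rangle=-\varepsilon$ on edges of $H$.

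For $o\in\mathbb H^3$ define
$$Y_v(o)=\frac1{1+\min(0,\langle o,n_v\rangle)^2}.$$
In coordinates with $o=(0,0,0,1)$, write $n_v=(p_v,c_v)/s_v$, where $p_v\in S^2$, $|c_v|<1$ and $s_v=\sqrt{1-c_v^2}$. Then
$$Y_v(o)=1-(c_v^+)^2,\qquad p_u\cdot p_v=c_uc_v-\varepsilon s_us_v\quad(uv\in E(H)).\tag{11}$$

We claim that, uniformly in the base point,
$$\sum_vY_v\le\gamma+o(1)\qquad(\varepsilon\to0).\tag{12}$$

First let $o$ be interior to $P$, so that all $c_v>0$. In the Klein model, $P$ is a simple Euclidean polytope with outer normals $p_v$. Its normal fan is a geodesic triangulation of $S^2$ isomorphic to $H$. Summing (9) over its triangles gives $2\pi\sum Y_v\le4\pi K+o(1)$, which is (12). By continuity, (12) holds on all of $P$.

Now let $o\notin P$, and let $o'\in P$ be the nearest point, at distance $r$. Then $o=(\cosh r)\,o'+\sum a_wn_w$ with $a_w\ge0$, where the sum is over the faces containing $o'$. For those faces $Y_w(o')=1$. For every other face, $\langle o,n_v\rangle\le\langle o',n_v\rangle<0$. So $Y_v(o)\le Y_v(o')$ for all $v$, which proves (12).

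**Step 3: balancing.** For a face $T$ of $H$, let $z_T$ be the corresponding vertex of $P$. Define the null vector
$$\zeta_T=z_T+(3-6\varepsilon)^{-1/2}\sum_{v\in T}n_v.$$
Then $\langle\zeta_T,n_v\rangle$ is positive for $v\in T$ and negative for $v\notin T$. In particular, the $\zeta_T$ represent distinct ideal points. Consider
$$\Psi(z)=-\frac12\sum_{v\in H}m_v\log Y_v(z)+\sum_TM_T\log(-\langle z,\zeta_T\rangle).$$
This function is $C^1$ and geodesically convex. Indeed, $-\frac12\log Y_v$ is $\log\cosh$ of the distance to a half-space, and the other logarithms are Busemann functions.

Along a ray to an ideal point $\zeta$, the term for $v$ is nonnegative, and it has asymptotic slope $m_v$ if $\langle\zeta,n_v\rangle<0$. At least one such $v$ exists, because $P$ is compact. The term for $T$ has slope $M_T$, unless $\zeta=\zeta_T$, when its slope is $-M_T$. By (10), the total slope is always positive. Hence $\Psi$ attains its minimum at some point $o$.

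In coordinates centred at $o$, rescale $\zeta_T$ to $(\xi_T,1)$. Put $x_v=c_v^+p_v$ on $H$ and $x=\xi_T$ on $U_T$. The equation $\nabla\Psi(o)=0$ says exactly that $\sum m_vx_v=0$. By (11) and (12), $\sum y_v\le\gamma+o(1)$.

It remains to check the edges. The edge inequality is trivial if one end has $x=0$. For an edge of $H$ with $c_u,c_v>0$, (11) gives
$$|x_u-x_v|^2=y_u+y_v-2y_uy_v+2\varepsilon c_uc_vs_us_v\le y_u+y_v+\varepsilon.$$
For $v\in T$ with $c_v>0$, we have $\xi_T\cdot p_v>c_v$, so $|\xi_T-x_v|^2\le1-c_v^2=y_v$. Letting $\varepsilon\to0$ along a subsequence on which $x$ converges proves (7). ∎

## 4. The discrete part of Theorem C

Write $\mathcal E(F)=\int|\nabla F|^2$ for the Dirichlet energy on a two-dimensional domain.

**Lemma 3.** Let $P$ be a convex polygon inscribed in the unit circle, whose sides subtend central angles $2\phi_i<\pi$ with $\sum\phi_i=\pi$. Put $\tau_i=\tan\phi_i$ and $\tau=\max(1,\max_i\tau_i)$. Let $\nu_P$ be the probability measure that is uniform on each side and gives side $i$ mass proportional to $\tau_i$.

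For $F\in H^1(P)$, let $F_i$ be its mean on side $i$, and let $f=\int F\,d\nu_P$. Then
$$\sum_i2\tau_i(F_i-f)^2\le\mathcal E(F),\qquad\int(F-f)^2d\nu_P\le\tau\,\mathcal E(F).$$

*Proof.* Let $S$ be the sum in the first inequality. The numbers $j_i=2\tau_i(F_i-f)$ add up to zero, so they are the increments along the sides of a function $U$ on the corners. Triangulate $P$ by diagonals and extend $U$ linearly on each triangle.

A linear function on a triangle has energy $\frac12\sum\cot(\text{opposite angle})\cdot(\text{increment})^2$, summed over the sides. The two angles opposite a diagonal of $P$ are supplementary, so their contributions cancel. The angle opposite side $i$ is $\phi_i$. Thus $\mathcal E(U)=\sum j_i^2/(2\tau_i)=S$. By Stokes' theorem,
$$S=\sum j_iF_i=\int_{\partial P}F\,dU=\int_PdF\wedge dU\le\sqrt{\mathcal E(F)\,S}.$$
This proves the first inequality.

For the second, consider a smooth function on the triangle $\{0\le s\le t\le1\}$. Integrating along the path from $(s,s)$ through $(s,t)$ to $(t,t)$ gives
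$$|F(t,t)-F(s,s)|^2\le2(t-s)\Big(\int_s^1|\partial_2F(s,r)|^2dr+\int_0^t|\partial_1F(r,t)|^2dr\Big).$$
Integration over $s<t$ shows that the variance of $F$ on the hypotenuse is at most the energy on the triangle.

The triangle spanned by side $i$ and the centre of the circle is similar to this one stretched by $\tau_i$ along the hypotenuse. So the variance on side $i$ is at most $\max(\tau_i,1/\tau_i)$ times the energy on that triangle. Multiplying by $2\tau_i$, summing, and adding the first inequality gives
$$\Big(2\sum\tau_i\Big)\int(F-f)^2d\nu_P\le(1+2\tau^2)\,\mathcal E(F).$$
Since $\tau_i\ge\phi_i$ and each $\phi_i<\pi/2$, we have $\sum\tau_i\ge\tau+1$. The second inequality follows. ∎

**Proposition 4.** Let $G$ be a simple graph of genus at most $g$, with $m_v\ge0$ and $\mu_e\ge0$. Suppose $\kappa>0$ satisfies
$$\sum_{e\ni v}\arctan(\mu_e/\kappa)\le\pi\qquad\text{for every }v,\tag{13}$$
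and let $\tau\ge\max(1,\max_e\mu_e/\kappa)$. If $\lambda>0$ and $\lambda(M-\tau\Lambda m_*)>\kappa\Lambda$, then $q-\lambda\|\cdot\|_m^2$ is negative definite on a $k$-dimensional subspace.

*Proof.* By slightly increasing $\kappa$, and then the zero edge weights, we may assume that (13) is strict and that all $\mu_e>0$.

*The surface.* Fix a cellular embedding of genus at most $g$. For each $v$ take a polygon $P_v$ as in Lemma 3. It has one side with $\phi_e=\arctan(\mu_e/\kappa)$ for each edge $e\ni v$, in the cyclic order of the embedding. Use up the remaining angle with extra sides having $\phi\le\pi/4$, at least one in each gap.

The two sides belonging to an edge have equal length, and we glue them compatibly with the orientations. The result is homeomorphic to a regular neighbourhood of the embedded graph. Cap each boundary curve with a cone of Euclidean triangles.

We obtain a closed oriented polyhedral surface $\Sigma$ of genus at most $g$. It is naturally a Riemann surface. Fix a smooth conformal metric $h_0$ on it. The energy $\mathcal E$ is the same for $h_0$ and for the polyhedral metric.

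*The transfer.* Let $\nu=\sum m_v\nu_{P_v}$. For $F\in H^1(\Sigma)$ put $f_v=\int F\,d\nu_{P_v}$, and let $F_e$ be the mean of $F$ on the glued side of $e$. Since $(f_u-f_v)^2\le2(f_u-F_e)^2+2(f_v-F_e)^2$, Lemma 3 gives
$$q(f)\le\kappa\,\mathcal E(F),\qquad\int F^2d\nu\le\|f\|_m^2+\tau m_*\mathcal E(F).\tag{14}$$

*Smoothing the measure.* For each $\varepsilon>0$ there is a smooth positive function $\rho$ such that, for all $F$,
$$\Big|\int F^2\rho\,dA_{h_0}-\int F^2d\nu\Big|\le\varepsilon\Big(\mathcal E(F)+\int F^2d\nu\Big).\tag{15}$$
Indeed, by the Poincaré and trace inequalities, the bracket is equivalent to $\|F\|_{H^1}^2$ for either metric. On a polygon $P$, for $1/2\le r<1$, the embedding $H^1\subset L^4$ gives
$$\Big|\int\big(F(rz)^2-F(z)^2\big)d\nu_P(z)\Big|\le C\int_{P\setminus rP}|F||\nabla F|\le C'(1-r)^{1/4}\|F\|^2_{H^1(P)}.$$
Averaging over $r\in[1-2\delta,1-\delta]$ replaces $\nu$ by a bounded density supported away from the cone points. Approximate this density in $L^2$ by a smooth positive one, and use $H^1\subset L^4$ again. This proves (15).

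*Conclusion.* Taking $F=1$ in (15), the metric $\rho h_0$ has area at least $(1-\varepsilon)M$. On the span $W$ of its first $k$ eigenfunctions, therefore,
$$(1-\varepsilon)M\,\mathcal E(F)\le\Lambda\int F^2\rho\,dA_{h_0}.$$
By (14) and (15),
$$\Lambda\|f\|_m^2\ge\big(M-\tau\Lambda m_*-O(\varepsilon)\big)\mathcal E(F)\qquad(F\in W).$$
For small $\varepsilon$, every nonconstant $F\in W$ thus satisfies $\lambda\|f\|_m^2>\kappa\mathcal E(F)\ge q(f)$. Nonzero constants satisfy this too. So $F\mapsto f$ is injective on $W$, and its image is the required subspace. ∎

If all degrees are at most $\Delta$, concavity of $\arctan$ shows that (13) holds with $\kappa=\sigma_\Delta d_\mu$. Also $\mu_e/\kappa\le1/\sigma_\Delta\le3\sqrt3$. This proves the first bound in (2). It also shows that $k\le|V|$ whenever the denominator there is positive.

## 5. The metric parts of Theorems B and C

Let $\lambda=\lambda_k(\mathcal G)$. Then $Q$ is not negative definite on any $k$-dimensional space. If $\varphi$ interpolates $f:V\to\mathbb R$ linearly, an edge $e=uv$ contributes
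$$\Big(\frac1{\ell_e}+\frac{\lambda\ell_e}6\Big)(f_u-f_v)^2-\frac{\lambda\ell_e}2(f_u^2+f_v^2)$$
to $Q(\varphi)$. Define
$$\mu_e=\frac1{\ell_e}+\frac{\lambda\ell_e}6,\qquad m_v=\frac12\sum_{e\ni v}\ell_e.\tag{16}$$
In $q$, discard loops and merge parallel edges by adding their weights. Then $\lambda\le\lambda_k(m,\mu)$ for $k\le|V|$, and
$$M=L,\qquad m_*=b/2,\qquad d_\mu\le d+\lambda b/6.$$

The discrete part of Theorem B now gives $\lambda(L-\gamma b/2)\le\gamma(d+\lambda b/6)$, which is its metric part. Likewise, the first bound in (2) gives the second, because $3\sqrt3/2+\sigma_\Delta/6<3$.

To prove (3), call $e$ *long* if $\omega\ell_e>\pi$, and *short* otherwise. A long edge has $\lceil\omega\ell_e/\pi\rceil-1\ge\omega\ell_e/(2\pi)$ Dirichlet eigenvalues below $\lambda$. There are at most $k-1$ of these in total, so
$$\omega L_{\rm long}\le2\pi(k-1).$$

On long edges, interpolate $f$ by a combination of $1$ and $\cos(\pi t/\ell_e)$, as in [P]. These edges then contribute at most zero to $Q$. On short edges interpolate linearly, and define (16) using only the short edges.

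On short edges $\lambda\ell_e\le\pi^2/\ell_e$. Hence $d_\mu\le(1+\pi^2/6)d$ and $\lambda m_*\le\pi^2d/2$. Proposition 4, with $\kappa=(1+\pi^2/6)d$ and $\tau=1$, forces
$$\lambda L_{\rm short}\le(1+2\pi^2/3)\Lambda d\le8\Lambda d.$$
Thus $\omega^2L\le8\Lambda d+2\pi(k-1)\omega$, which implies (3). ∎

## 6. Proof of Theorem D

The upper bounds follow from Theorems B and C. Since $\sigma_6\Lambda_2(0)=\gamma$, it suffices to prove that (2) is asymptotically attained.

Put $\kappa=\cot(\pi/\Delta)$. Every smooth closed surface is $(1+\varepsilon)$-bi-Lipschitz to a simplicial surface made of Euclidean triangles. So fix such a surface $X$, of genus at most $g$. We construct $n$-vertex graphs $G_n\subset X$ of maximum degree $\Delta$ with
$$\liminf_{n\to\infty} n\lambda_k(G_n)\ge\kappa\,\lambda_k(X)\operatorname{Area}(X).\tag{17}$$
Constants below may depend on $X$.

**The graphs.** Take the honeycomb, square or triangular lattice, of degree $\Delta$ and edge length $h$. Its area per vertex is $a=\Delta h^2/(4\kappa)$.

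Intersect each triangle of $X$ with its own generically placed copy of the lattice, and add the sides of the triangles. The points where lattice edges meet the sides become vertices of degree 3. This divides $X$ into convex cells of diameter at most $2h$, each with boundedly many vertices. Delete the corners of the original triangles. Their neighbours remain joined by paths of bounded length along the surrounding cell boundaries.

The graph has $\operatorname{Area}(X)/a+O(1/h)$ vertices. Given $n$, choose $h$ so that $\operatorname{Area}(X)/a=n-C\sqrt n$, with $C$ large and fixed. We reach exactly $n$ vertices by subdividing each edge along the sides a bounded number of times.

The resulting graphs $G_n$ have the following properties.

- We have $an\to\operatorname{Area}(X)$ and $|E(G_n)|\sim\Delta n/2$.
- Every point of $X$ is within $O(h)$ of a vertex.
- Each ball of radius $O(h)$ contains $O(1)$ vertices, and any two of them are joined by a path with $O(1)$ edges.

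**Compactness.** Let $f^n$ be functions on $G_n$ with $a\sum_v(f_v^n)^2$ and $q(f^n)$ bounded. Choose an $O(1/h)$-Lipschitz partition of unity $(\chi_v)$, with $\chi_v$ supported within $O(h)$ of $v$. Put $F_n=\sum f_v^n\chi_v$.

Within distance $O(h)$ of $v$, the quantity $|F_n-f_v^n|^2+h^2|\nabla F_n|^2$ is at most a constant times the graph energy within distance $O(h)$ of $v$. Hence $F_n$ is bounded in $H^1(X)$. A subsequence converges in $L^2$ to some $F\in H^1(X)$.

The same estimate compares $f_v^n$ with $F_n$ on the lattice Voronoi cells, which have area $a$, with total $L^2$ error $O(h)$. The strip of width $O(h)$ around the sides contributes $o(1)$, because $F_n$ is bounded in $L^4$. Therefore $a\sum_v(f_v^n)^2\to\int F^2$.

**Energy.** Let $Z$ be a smooth vector field compactly supported in the open triangles. For a lattice edge put $Z_{uv}=Z(\frac{u+v}2)\cdot(v-u)$, and put $Z_{uv}=0$ on all other edges. At a lattice vertex,
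$$\sum_{v\sim u}(v-u)=0,\qquad\sum_{v\sim u}(v-u)(v-u)^{\mathsf T}=2\kappa a\,I.$$
Taylor expansion gives
$$\sum_{v\sim u}Z_{uv}=\kappa a\operatorname{div}Z(u)+O(h^3),\qquad\sum_{uv\in E}Z_{uv}^2\to\kappa\int|Z|^2.$$
Summing by parts,
$$q(f^n)\ge\sum_{uv\in E}\big(2(f_v^n-f_u^n)Z_{uv}-Z_{uv}^2\big)\longrightarrow\kappa\int\big(2\nabla F\cdot Z-|Z|^2\big).$$
Such fields are dense in $L^2$, so $\liminf q(f^n)\ge\kappa\,\mathcal E(F)$.

**Eigenvalues.** If the left side of (17) is finite, pass to a subsequence realising it. Apply the above to the first $k$ eigenvectors of $G_n$, normalised by $a\sum f_v^2=1$, and to their linear combinations. The limits are orthonormal in $L^2(X)$. On their span,
$$\kappa\,\mathcal E(F)\le\Big(\lim\frac{\lambda_k(G_n)}a\Big)\int F^2.$$
The min–max principle gives (17).

**Metric graphs.** Give each edge of $G_n$ length 1, and call the resulting metric graph $\mathcal G_n$. Then $d=b=\Delta$ and $L\sim\Delta n/2$, and $\lambda_k(\mathcal G_n)\to0$ by (2).

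By von Below's theorem [vB], the map $\lambda\mapsto1-\cos\sqrt\lambda$ takes the eigenvalues of $\mathcal G_n$ in $[0,\pi^2)$ to the normalised Laplacian eigenvalues of $G_n$ in $[0,2)$, preserving multiplicities. The $k$th normalised eigenvalue is at least $\lambda_k(G_n)/\Delta$. Hence $\lambda_k(\mathcal G_n)\ge2\lambda_k(G_n)/\Delta$ for large $n$, and
$$\liminf_{n\to\infty}\frac{L\,\lambda_k(\mathcal G_n)}d\ge\sigma_\Delta\,\lambda_k(X)\operatorname{Area}(X).$$
Taking the supremum over $X$, here and in (17), completes the proof. ∎
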